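\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

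\title{A characterization of finite vector bundles\\ on arbitrary complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A holomorphic vector bundle $E$ is finite if $f(E)\cong g(E)$ for two different polynomials with coefficients in $\N$. When the base carries no nonconstant holomorphic function, the finite bundles are known to be those trivialized by a finite \'etale covering. We characterize them with no hypothesis on the base. On any complex space, $E$ is finite if and only if it becomes a direct summand of a trivial bundle on a finite flat covering. It becomes trivial on such a covering if and only if $f$ and $g$ can be chosen so that the rank of $E$ is a simple root of $f-g$, and this happens exactly when all tensor powers of $E$ are direct sums of copies of finitely many bundles. In neither statement can ramification be avoided.
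\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r\geq 1$ on a complex space $X$. A polynomial $f=\sum_i a_ix^i$ with coefficients in $\N=\{0,1,2,\ldots\}$ can be evaluated on $E$ by setting
$$
f(E)\,=\,\bigoplus_i\,(E^{\otimes i})^{\oplus a_i},\qquad E^{\otimes 0}=\cO_X .
$$
One says that $E$ is \emph{finite} if $f(E)\cong g(E)$ for some $f\neq g$ in $\N[x]$. We will say that $E$ is \emph{strongly finite} if there are vector bundles $F_1,\ldots,F_m$ such that every $E^{\otimes i}$ is a direct sum of copies of them. On a compact space the two notions agree, by the Krull--Schmidt theorem \cite[Lemma 3.1]{No1}. In general the second one is more restrictive.

Weil observed that flat bundles with finite monodromy are finite \cite{We}, and Nori established the converse on complex projective varieties \cite{No1}, \cite{No2}. Nori's theorem was extended to compact K\"ahler manifolds by Biswas, Holla and Schumacher \cite{BHS}, to compact Gauduchon astheno-K\"ahler manifolds by Biswas and Pingali \cite{BP}, and to all compact complex manifolds by Biswas \cite{Bi}. The most general result that we know is due to Biswas and O'Sullivan \cite{BO}. They allow singular, non-reduced and non-compact spaces, as well as the action of a complex Lie group. Assuming that every invariant holomorphic function is constant on $X_{\rm red}$, they prove that the finite bundles are those trivialized by a finite \'etale covering.

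We remove this remaining hypothesis. The conclusion has to change, since there are nontrivial strongly finite bundles on simply connected manifolds. By a \emph{finite flat covering} we mean a finite holomorphic map $\pi:Y\to X$ such that $\pi_*\cO_Y$ is locally free of constant positive rank. This rank is the degree of the covering.

\begin{theorem}\label{thm1}
For a holomorphic vector bundle $E$ on an arbitrary complex space $X$, the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $E$ is finite.
\item[\rm (2)] There is a finite flat covering $\pi:Y\to X$ such that $\pi^*E$ is a direct summand of a trivial bundle.
\end{enumerate}
If $X$ is normal and connected, they are also equivalent to:
\begin{enumerate}
\item[\rm (3)] There is a proper surjective holomorphic map $\pi:Y\to X$ such that $\pi^*E$ is a direct summand of a trivial bundle.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
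For a holomorphic vector bundle $E$ of rank $r$ on an arbitrary complex space $X$, the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $E$ is strongly finite.
\item[\rm (2)] There are $f,g\in\N[x]$ with $f(E)\cong g(E)$ and $f'(r)\neq g'(r)$.
\item[\rm (3)] There is a finite flat covering $\pi:Y\to X$ such that $\pi^*E$ is trivial.
\end{enumerate}
If $X$ is normal and connected, they are also equivalent to:
\begin{enumerate}
\item[\rm (4)] There is a proper surjective holomorphic map $\pi:Y\to X$ such that $\pi^*E$ is trivial.
\end{enumerate}
\end{theorem}

In both theorems the degree of the covering can be taken to depend only on $r$, $f$ and $g$, and not on $X$ or $E$. Finite monodromy persists in the following form.

\begin{theorem}\label{thm3}
Suppose that $f(E)\cong g(E)$ with $f\neq g$, and write $f-g=(x-r)^eq(x)$ with $q(r)\neq0$. Then there is a holomorphic map $\varphi:X\to\C^k$ with the following property. Every point of $\C^k$ has an open neighborhood $\Omega$ such that, over $\varphi^{-1}(\Omega)$, the structure group of $E$ reduces to a finite group whose order divides $q(r)$.
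\end{theorem}

All three theorems are proved for bundles that are equivariant under a complex Lie group, and then $\varphi$ is invariant. Under the hypothesis of \cite{BO} the image of $\varphi$ is a single point. So the theorem of \cite{BO}, and with it the main theorem of \cite{BP}, is a special case, now with a bound on the monodromy group. On holomorphically convex manifolds we also obtain a criterion for finiteness purely in terms of monodromy (Corollary \ref{convex}).

Bundles trivialized by proper surjective maps were studied on projective varieties in \cite{BdS} and \cite{AM}, on pseudo-proper stacks in \cite{TZ}, and on compact complex manifolds by Biswas and Dumitrescu \cite{BD}. Theorem \ref{thm2} removes compactness from the vector bundle theorem of \cite{BD}.

The proofs in \cite{BP} and \cite{Bi} rest on stability, and the one in \cite{BO} on a splitting theorem for tensor categories in which the endomorphism ring of the unit is local. These tools are not available here. We use instead the fact that an isomorphism $f(E)\cong g(E)$ maps the frame bundle of $E$ to an affine variety on which $\GL_r(\C)$ acts with finite stabilizers. Conversely, so does a covering as in Theorem \ref{thm1}. All constructions are made on these varieties and then pulled back to $X$. The use of affine varieties with a reductive group action to control a bundle or a tensor category goes back to Bogomolov \cite{Bo} and O'Sullivan \cite{OS}. We also rely on a covering construction of Kresch and Vistoli \cite{KV}, a vanishing theorem from \cite{St}, the splitting and cancellation theorems of Serre and Bass \cite{Ba}, and the Oka--Grauert principle \cite{Gr}.

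Section \ref{sec6} contains examples showing that ``flat'' cannot be replaced by ``\'etale'' in Theorems \ref{thm1} and \ref{thm2}, even for manifolds.

\section{Equivariant bundles with finite stabilizers}\label{sec2}

Complex spaces are nonempty and may be non-reduced. Vector bundles on them have constant rank. We allow a complex Lie group $H$, possibly trivial, to act holomorphically on $X$. Bundles, homomorphisms and maps to $X$ are then understood to be $H$-equivariant, and a trivial bundle is a direct sum of copies of $\cO_X$ with its natural action.

For a vector bundle $A$ put
$$
I(A)\,=\,\{f-g\ :\ f,g\in\N[x],\ f(A)\cong g(A)\}.
$$
This is an ideal of $\Z[x]$, and its elements vanish at the rank of $A$.

Let $V=\C^r$ and $G=\GL(V)$. An affine $G$-scheme $W$ of finite type over $\C$ will be called \emph{admissible} if the stabilizer $G_w$ of every point $w\in W(\C)$ is finite. The orders of the groups $G_w$ are then bounded, because they are the fibers of a quasi-finite morphism of finite type. All orbits have the same dimension, so they are closed. Hence they correspond bijectively to the closed points of
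$$
Q\,=\,\Spec\cO(W)^G .
$$
We write $\delta=\dim Q$. Bundles on $W$, and maps between them, are algebraic and $G$-equivariant unless stated otherwise. We denote by $\cV$, or $\cV_W$, the bundle $W\times V$ with the diagonal action.

Let $P\to X$ be the frame bundle of $E$. Its points are the isomorphisms $p:V\to E_x$, and $G$ acts by $s\cdot p=p\circ s^{-1}$. We call an admissible $W$ a \emph{model} of $E$ if there is a $G$-equivariant and $H$-invariant holomorphic map $P\to W$. Pulling back to $P$ and descending to $X$ then defines a functor
\begin{equation}\label{transport}
A\,\longmapsto\,A_X
\end{equation}
from equivariant holomorphic bundles on $W$ to bundles on $X$. It respects direct sums and tensor products, and it sends $\cV$ to $E$. In particular $I(\cV)\subset I(E)$.

If $\sigma:W'\to W$ is an equivariant finite flat covering, then $(\sigma_*\cO_{W'})_X$ is the algebra of a finite flat covering $\pi:Y\to X$ of the same degree. We have $P\times_XY=P\times_WW'$, so $W'$ is a model of $\pi^*E$. We call $\pi$ the covering \emph{induced} by $\sigma$.

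\begin{lemma}\label{isom}
Let $f\neq g$ be in $\N[x]$, with $f(r)=g(r)$. The variety $Z(f,g)$ of linear isomorphisms $f(V)\to g(V)$ is admissible. It is a model of every bundle $E$ of rank $r$ with $f(E)\cong g(E)$.
\end{lemma}

\begin{proof}
The variety is the complement of a hypersurface in $\Hom(f(V),g(V))$, so it is affine. Writing an isomorphism $f(E)\to g(E)$ in each frame gives the required map from $P$.

Let $\Gamma$ be a stabilizer. Then $f(V)\cong g(V)$ as $\Gamma$-modules, so $\tr s$ is a root of $f-g$ for every $s\in\Gamma$. The trace is therefore constant, equal to $r$, on the identity component $\Gamma^0$. Applying this to the powers of $s\in\Gamma^0$ shows that $s$ is unipotent.

By the Jordan normal form, $V$ has a structure of $\SL_2(\C)$-module in which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts as $s$. An $\SL_2(\C)$-module is determined by the Jordan type of this element, so $f(V)\cong g(V)$ as $\SL_2(\C)$-modules. As before, the character of $V$ is constant on the connected group $\SL_2(\C)$. Thus $V$ is a trivial module and $s=1$. Hence $\Gamma$ is finite.
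\end{proof}

For the rest of this section $W$ is admissible.

\begin{lemma}\label{basic}
Let $A$ and $B$ be bundles on $W$.
\begin{enumerate}
\item[\rm (1)] Every $G_w$-homomorphism $A_w\to B_w$ extends to a homomorphism $A\to B$.
\item[\rm (2)] If, for every $w$, each irreducible constituent of $A_w$ occurs in $B_w$, then $A$ is a direct summand of some $B^{\oplus n}$.
\item[\rm (3)] If $A_w\cong B_w$ as $G_w$-modules for every $w$, then for some $n\geq1$
$$
\bigoplus_{k\ \rm even}\big(A^{\otimes k}\otimes B^{\otimes(n-k)}\big)^{\oplus\binom nk}\ \cong\
\bigoplus_{k\ \rm odd}\big(A^{\otimes k}\otimes B^{\otimes(n-k)}\big)^{\oplus\binom nk}.
$$
In particular, $[A]-[B]$ is nilpotent in the Grothendieck ring of bundles on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W$ is affine and $G$ is linearly reductive, taking invariant sections is an exact functor on equivariant coherent sheaves. Restriction to the closed orbit $G/G_w$ now gives (1). Exactness also shows that every surjection of bundles on $W$ splits.

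In (2), each $A_w$ is a quotient of a direct sum of copies of $B_w$. An extension of the quotient map is surjective near $w$. Finitely many such maps add up to a surjection $B^{\oplus n}\to A$, and it splits.

In (3), we find in the same way homomorphisms $\alpha_1,\ldots,\alpha_n:A\to B$ such that at each point at least one of them is invertible. The tensor product of the $n$ two-term complexes $\alpha_i:A\to B$ is exact. It therefore splits, and its even and odd parts are isomorphic.
\end{proof}

The argument for (3) is the usual one in equivariant $K$-theory; compare \cite{Se}.

Let $A$ be a bundle of constant positive rank on $W$. The traces $\tr(s|A_w)$, for $w\in W$ and $s\in G_w$, form a finite set of algebraic integers. This set is Galois stable, because a conjugate of the trace of $s$ is the trace of a power of $s$. Let $\mu_A\in\Z[x]$ be the monic polynomial having these numbers as simple roots.

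\begin{corollary}\label{mu}
\begin{enumerate}
\item[\rm (1)] Some power of $\mu_A$ lies in $I(A)$. Consequently, every bundle that has a model is finite.
\item[\rm (2)] Let $D\geq\deg\mu_A$ and $U=\bigoplus_{k<D}A^{\otimes k}$. Let $B$ be a bundle such that, for every $w$, the kernel of $G_w\to\GL(A_w)$ acts trivially on $B_w$. Then $B$ is a direct summand of some $U^{\oplus n}$. In particular, every bundle on $W$ is a direct summand of $h(\cV)$ for some $h\in\N[x]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\mu_A=f-g$ with $f,g\in\N[x]$. The fibers of $f(A)$ and $g(A)$ have the same characters, so (1) follows from Lemma \ref{basic}(3).

The Burnside--Brauer theorem says that if a faithful character $\chi$ of a finite group takes at most $D$ values, then every irreducible character occurs in one of $1,\chi,\ldots,\chi^{D-1}$. So (2) follows from Lemma \ref{basic}(2).
\end{proof}

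Fix a bundle $U$ on $W$. Let $\cC$ be the category of direct summands of the bundles $U^{\oplus n}$, and $K(\cC)$ its Grothendieck group with respect to direct sums. A class $\xi\in K(\cC)$ has a fiber $\xi_w$, which is a virtual representation of $G_w$. Call $\xi$ \emph{large} if $\xi_w-(\delta+1)[U_w]$ is an actual representation for every $w$. A sum of large classes is large.

\begin{lemma}\label{large}
A large class is represented by an object of $\cC$, and this object is unique up to isomorphism.
\end{lemma}

\begin{proof}
The algebra $\Lambda=\mathrm{End}(U)$ is a finitely generated module over the noetherian ring $\cO(Q)$, which has dimension $\delta$. The functor $\Hom(U,-)$ identifies $\cC$ with the category of finitely generated projective $\Lambda$-modules.

We use the theorems of Serre and Bass \cite[Theorems 8.2 and 9.3]{Ba}. Let $M$ be such a module, and assume that $\Lambda_{\mathfrak m}^{\delta+1}$ is a direct summand of $M_{\mathfrak m}$ for every maximal ideal $\mathfrak m$ of $\cO(Q)$. Then $\Lambda$ is a direct summand of $M$, and $M\oplus\Lambda^n\cong M'\oplus\Lambda^n$ implies $M\cong M'$.

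The assumption holds for $M=\Hom(U,A)$ whenever $[A]$ is large. Indeed, Lemma \ref{basic}(1) gives maps $U^{\oplus(\delta+1)}\to A\to U^{\oplus(\delta+1)}$ whose composition is the identity at a given point $w$. The determinant of the composition is an invariant function that does not vanish at $w$. So the composition becomes invertible after localizing at the corresponding maximal ideal.

Uniqueness now follows from cancellation. For existence, write the class as $[A]-n[U]$. If $n\geq1$, then $[A]$ is large, so $U$ splits off from $A$ and $n$ can be lowered by one.
\end{proof}

\section{Construction of finite flat coverings}\label{sec3}

The first lemma is a form of \cite[Theorem 2.1]{KV}. We adapt the proof given there.

\begin{lemma}\label{KV}
Every admissible $W$ has an equivariant finite flat covering $W'\to W$ such that all stabilizers on $W'$ are trivial.
\end{lemma}

\begin{proof}
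Fix $k>\delta$. Let $\PP$ be the space of lines in $(V\oplus\C)^{\oplus k}$, and let $n=\dim\PP$. For $w\in W$, let $B_w\subset\PP$ be the set of points fixed by some nontrivial element of $G_w$. Such an element is not a scalar on $V\oplus\C$, so $\dim B_w\leq n-k$.

Let $m$ be a common multiple of the orders of the groups $G_w$. Given $(w,z)\in W\times\PP$, choose a linear form that vanishes at no point of $G_w\cdot z$. A power of the product of its $G_w$-translates is a $G_w$-invariant form of degree $m$ that does not vanish at $z$. By Lemma \ref{basic}(1) it extends to an invariant section of $\cO(m)$ on $W\times\PP$. Hence there is a finite dimensional space $L$ of invariant sections of $\cO(m)$ without common zeros.

Put $\Pi=(\Sym^kL)^{\oplus n}$. Each $\tau\in\Pi$ gives $n$ invariant sections of $\cO(mk)$. Let $W_\tau\subset W\times\PP$ be their zero scheme. Fix $w\in W$.
\begin{itemize}
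\item Vanishing at a given point imposes $n$ conditions on $\tau$. So the $\tau$ for which the fiber of $W_\tau$ over $w$ meets $B_w$ form a set of codimension at least $k$.
\item The map $\PP\to\PP(L^*)$ defined at $w$ is finite. So vanishing on a given subvariety of $\PP$ of positive dimension imposes at least $k+1$ conditions on an element of $\Sym^kL$. Choosing the $n$ equations one at a time, we see that the $\tau$ for which the fiber over $w$ is infinite form a set of codimension at least $k+1$.
\end{itemize}
The pairs $(w,\tau)$ of these two kinds form a $G$-invariant constructible subset of $W\times\Pi$. The fibers of $W\to Q$ are orbits, so its image in $Q\times\Pi$ has dimension at most $\delta+\dim\Pi-k<\dim\Pi$. Choose $\tau$ outside the projection of this image.

Then $W'=W_\tau$ has trivial stabilizers, and it is proper with finite fibers over $W$. The $n$ equations form a regular sequence on each fiber of $W\times\PP\to W$. So $W'\to W$ is flat, of degree $(mk)^n$.
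\end{proof}

By Lemma \ref{basic}(2),
\begin{equation}\label{summand}
\cV_{W'}\ \text{ is a direct summand of a trivial bundle.}
\end{equation}
It is thus the image of an idempotent matrix of invariant functions. This matrix defines a vector bundle
\begin{equation}\label{N}
\cN\,\longrightarrow\,T\,=\,\Spec\cO(W')^G
\end{equation}
of rank $r$, whose pullback to $W'$ is $\cV_{W'}$. For $f\in\N[x]$, the sections of $f(\cN)$ are the invariant sections of $f(\cV_{W'})$.

The next lemma follows from the vanishing theorem for absolutely integrally closed rings in \cite[\'Etale Cohomology]{St}. We include a proof of the case that we need.

\begin{lemma}\label{kill}
Let $T$ be an affine scheme of finite type over $\C$, let $M$ be a finite abelian group, and let $k\geq1$. Every class in $H^k(T(\C),M)$ vanishes on some algebraic finite flat covering of $T$.
\end{lemma}

\begin{proof}
A ring is absolutely integrally closed if every monic polynomial over it is a product of linear factors. Localizations of such a ring have the same property, and its local rings are strictly henselian. By adjoining roots repeatedly, one embeds $\cO(T)$ in such a ring which is a filtered colimit of finite free $\cO(T)$-algebras; see \cite[More on Algebra]{St} for these facts. \'Etale cohomology commutes with this colimit, and in finite type it agrees with singular cohomology \cite[XVI, 4.1]{SGA4}. So it suffices to prove that
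$$
H^k_{\text{\'et}}(\Spec R,\mu_n)\,=\,0
$$
for every absolutely integrally closed $\C$-algebra $R$. We use induction on $k$.

Take a class $\xi$, and let $J$ be the set of $a\in R$ such that $\xi$ vanishes on $\Spec R_a$. This set is stable under multiplication by $R$. It is contained in no maximal ideal, since the local rings are strictly henselian. It is therefore enough to show that $a,b\in J$ implies $a+b\in J$. After replacing $R$ by $R_{a+b}$, we may assume that $\Spec R_a$ and $\Spec R_b$ cover $\Spec R$, and we must show that $\xi=0$.

For $k\geq2$ this follows from the Mayer--Vietoris sequence and the induction hypothesis for $R_{ab}$.

Let $k=1$. Every unit of $R$ is an $n$-th power, so the Kummer sequence identifies $\xi$ with an $n$-torsion line bundle $L$. It is trivial on both open sets, and hence is generated by two sections $s,t$. A generator of $L^{\otimes n}$ has the form $cs^n+tz$, with $c\in R$ and $z$ a section of $L^{\otimes(n-1)}$. Multiplying $s$ by an $n$-th root of $c$, we may assume that $c=1$. The new $s$ and $t$ still generate $L$, because $s^n+tz$ vanishes nowhere. Expanding $z$ in monomials in $s,t$ and factoring a monic polynomial, we get
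$$
s^n+tz\,=\,s^n+\sum_{i=1}^nc_is^{n-i}t^i\,=\,\prod_{j=1}^n(s-y_jt),\qquad c_i,y_j\in R .
$$
Each factor vanishes nowhere. So $L$ is trivial.
\end{proof}

\begin{proposition}\label{triv}
Suppose that the Chern classes of the bundle $\cN$ in \eqref{N} vanish in $H^*(T(\C),\Q)$. Then there is an algebraic equivariant finite flat covering $W_1\to W$, with trivial stabilizers, such that $\cV_{W_1}$ has an equivariant holomorphic trivialization.
\end{proposition}

\begin{proof}
It is enough to find an algebraic finite flat covering $T_1\to T$ on which $\cN$ is holomorphically trivial, for then we can take $W_1=W'\times_TT_1$. We will repeatedly replace $T$ by such coverings. Each of them has the homotopy type of a finite complex of dimension at most $2\dim T$.

The integral Chern classes of $\cN$ are torsion, so they are Bocksteins of classes with finite coefficients. By Lemma \ref{kill} we may assume that they vanish. The classifying map of $\cN$ then lifts to the homotopy fiber $\Phi$ of
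$$
(c_1,\ldots,c_r)\,:\,B\mathrm U(r)\,\longrightarrow\,\prod_{i=1}^rK(\Z,2i).
$$
This map is a rational equivalence of simply connected spaces of finite type, and it is an isomorphism on $\pi_2$. So $\Phi$ is simply connected and its homotopy groups are finite.

The obstruction to lifting a map from the $(j-1)$-connected cover of $\Phi$ to the $j$-connected cover lies in $H^j(T(\C),\pi_j(\Phi))$. Lemma \ref{kill} removes it. After finitely many steps the classifying map factors through a $(2\dim T)$-connected space, and $\cN$ becomes topologically trivial.

On a reduced Stein space, a topologically trivial holomorphic vector bundle is holomorphically trivial \cite{Gr}. A holomorphic frame on the reduction lifts by Cartan's Theorem B.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Assume that $f(E)\cong g(E)$ with $f\neq g$. By Lemma \ref{isom}, $W=Z(f,g)$ is a model of $E$. Let $\pi:Y\to X$ be induced by the covering $W'\to W$ of Lemma \ref{KV}. By \eqref{summand}, $\pi^*E$ is a direct summand of a trivial bundle. So (1) implies (2), with a degree that depends only on $r,f,g$. Clearly (2) implies (3).

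For the converse, let $n\geq r$ and consider the affine variety
$$
S_n\,=\,\{(\alpha,\beta)\in\Hom(V,\C^n)\times\Hom(\C^n,V)\ :\ \beta\alpha=\mathrm{Id}_V\}.
$$
The action $s\cdot(\alpha,\beta)=(\alpha s^{-1},s\beta)$ of $G$ is free. The symmetric power $\Sym^dS_n=S_n^d/\fS_d$ is admissible. Indeed, an element that fixes an unordered $d$-tuple is determined by the image of one of its members, and there are at most $d$ possibilities for that image.

\begin{lemma}\label{norm}
Let $\pi:Y\to X$ be either a finite flat covering, or a proper surjective map to a connected normal space. If $\pi^*E$ is a direct summand of $\cO_Y^{\oplus n}$, then $\Sym^dS_n$ is a model of $E$ for some $d\geq1$.
\end{lemma}

\begin{proof}
Writing the inclusion and the projection in each frame gives a $G$-equivariant and $H$-invariant map $v:P\times_XY\to S_n$.

Let $\pi$ be a finite flat covering of degree $d$. Taking the norm of $a\circ v$ along $P\times_XY\to P$ defines a multiplicative map
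$$
\nu\,:\,\cO(S_n)\,\longrightarrow\,H^0(P,\cO_P),
$$
which is a homogeneous polynomial map of degree $d$. By polarization there is a unique linear map
$$
\cO(\Sym^dS_n)\,=\,\big(\cO(S_n)^{\otimes d}\big)^{\fS_d}\,\longrightarrow\,H^0(P,\cO_P)
$$
that sends $a^{\otimes d}$ to $\nu(a)$. The tensors $a^{\otimes d}$ span its domain, so it is an algebra homomorphism. It defines a holomorphic map $P\to\Sym^dS_n$. Norms commute with base change, so this map is $G$-equivariant and $H$-invariant.

Now let $X$ be connected and normal, and $\pi$ proper and surjective. We may assume that $Y$ is reduced. The inclusion and the projection descend through the Stein factorization of $\pi$, so we may also assume that $\pi$ is finite. Outside a nowhere dense analytic subset of $X$, whose complement is connected, $\pi$ is an unramified covering of some degree $d\geq 1$. There the functions $\nu(a)$ are defined as above. They are locally bounded on $P$, because $\pi$ is proper. As $P$ is normal they extend to it, and the same construction applies.
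\end{proof}

By Lemma \ref{norm} and Corollary \ref{mu}(1), condition (2) implies (1), and so does (3) when $X$ is connected and normal. This proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We treat the implications in four lemmas. The first uses the growth argument by which the Chern classes of a finite bundle are shown to vanish in \cite[Section 2]{BP}.

\begin{lemma}\label{l12}
If $E$ is strongly finite, then some $p\in I(E)$ has $p'(r)\neq0$.
\end{lemma}

\begin{proof}
Write $E^{\otimes i}\cong\bigoplus_{j=1}^mF_j^{\oplus a_{ij}}$ for all $i\geq0$, with every $F_j$ nonzero. Comparing ranks gives $0\leq a_{ij}\leq r^i$. The kernel of the additive map $\Z[x]\to\Z^m$ that sends $x^i$ to $(a_{ij})_j$ is contained in $I(E)$. If $p\mapsto p'(r)$ vanished on this kernel, it would factor through a linear form on $\Q^m$. We would then have $ir^{i-1}=O(r^i)$, which is false.
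\end{proof}

\begin{lemma}\label{l23}
If $f(E)\cong g(E)$ and $f'(r)\neq g'(r)$, then $E$ is trivialized by a finite flat covering whose degree depends only on $r,f,g$.
\end{lemma}

\begin{proof}
Take the model $W=Z(f,g)$, and form $W'$ and $\cN\to T$ as in Section \ref{sec3}. The tautological isomorphism $f(\cV)\cong g(\cV)$ gives $f(\cN)\cong g(\cN)$ on taking invariant sections over $W'$.

Put $p=f-g$, and write $\mathrm{ch}(\cN)=r+\eta$ in the rational cohomology of $T(\C)$. The class $\eta$ is nilpotent, and
$$
0\,=\,p(r+\eta)\,=\,\eta\,\Big(p'(r)+\tfrac12p''(r)\eta+\cdots\Big).
$$
The second factor is invertible, so $\eta=0$. Hence Proposition \ref{triv} applies, and the covering of $X$ induced by $W_1\to W$ trivializes $E$.
\end{proof}

\begin{lemma}\label{l32}
Let $\pi$ be as in Lemma \ref{norm}. If $\pi^*E$ is trivial, then some $p\in I(E)$ has $p'(r)\neq0$.
\end{lemma}

\begin{proof}
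By Lemma \ref{norm} with $n=r$, the bundle $E$ has the model $W=\Sym^dS_r$. Form $W'$ and $\cN\to T$ as before, and put
$$
W''=W'\times_WS_r^d,\qquad T''=\Spec\cO(W'')^G .
$$
The group $\fS_d$ acts on both. In characteristic zero, invariants of a finite group commute with base change. So $W''/\fS_d=W'$, and hence $T''/\fS_d=T$. It follows that $H^*(T(\C),\Q)\to H^*(T''(\C),\Q)$ is injective.

The bundle $\cV$ is equivariantly trivial on $S_r$, and hence on $W''$. Taking invariant sections shows that $\cN$ becomes trivial on $T''$. So the rational Chern classes of $\cN$ vanish.

Let $\sigma:W_1\to W$ be given by Proposition \ref{triv}, let $\ell$ be its degree, and put $F=\sigma_*\cO_{W_1}$. This is an algebraic bundle on $W$. The projection formula gives an equivariant holomorphic isomorphism
\begin{equation}\label{VF}
\cV\otimes F\,\cong\,F^{\oplus r}.
\end{equation}
Let $K$ be the Grothendieck ring of algebraic equivariant bundles on $W$, taken up to equivariant \emph{holomorphic} isomorphism. By \eqref{VF} we have $([\cV]-r)[F]=0$ in $K$.

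Write $\mu_{\cV}=(x-r)q(x)$, so that $q(r)\neq0$. A nontrivial element of $G_w$ has trace different from $r$ on $V$. Therefore the character of $q([\cV])_w$ vanishes off the identity. The same holds for $F_w$, because $G_w$ permutes the points of $\sigma^{-1}(w)$ freely. Thus every fiber of
$$
\ell\,q([\cV])-q(r)[F]
$$
is zero, and this class is nilpotent by Lemma \ref{basic}(3). So $\ell^kq([\cV])^k$ is a multiple of $[F]$ for some $k$. Consequently the polynomial
$$
p\,=\,\ell^k(x-r)q(x)^k
$$
annihilates $[\cV]$ in $K$, and $p'(r)\neq0$.

Write $p=f-g$ with $f,g\in\N[x]$. There is an algebraic bundle $B$ such that $f(\cV)\oplus B$ and $g(\cV)\oplus B$ are holomorphically isomorphic. By Corollary \ref{mu}(2) we may enlarge $B$ to $h(\cV)$, with $h\in\N[x]$. Applying \eqref{transport}, we get $(f+h)(E)\cong(g+h)(E)$. So $p\in I(E)$.
\end{proof}

\begin{lemma}\label{l31}
If $E$ is trivialized by a finite flat covering, then $E$ is strongly finite.
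\end{lemma}

\begin{proof}
By Lemma \ref{l32}, $f(E)\cong g(E)$ with $f'(r)\neq g'(r)$. If $r=1$, taking determinants gives $E^{\otimes f'(1)}\cong E^{\otimes g'(1)}$. Then $E$ has finite order, and we are done. Assume that $r\geq2$.

Let $m$ be a common multiple of the orders of the stabilizers on $Z(f,g)$, and put $\rho=r^m$. Lemma \ref{l32} applies also to $E^{\otimes m}$. It gives $f_1(E^{\otimes m})\cong g_1(E^{\otimes m})$ with $f_1'(\rho)\neq g_1'(\rho)$. So $E$ has the model
$$
W\,=\,Z(f,g)\times\mathrm{Isom}\big(f_1(V^{\otimes m}),\,g_1(V^{\otimes m})\big).
$$
Put $\cE=\cV^{\otimes m}$, so that $f_1-g_1\in I(\cE)$. Let $\overline G_w$ be the image of $G_w$ in $\GL(\cE_w)$. A scalar in $G_w$ acts trivially on $\cE_w$, and any other $s\in G_w$ has $|\tr(s|V)|<r$. Hence the nontrivial elements of $\overline G_w$ have traces of absolute value less than $\rho$.

By Corollary \ref{mu}(1), the ideal $I(\cE)$ contains a power of $\mu_{\cE}$. Let $D$ be the degree of this power. The monic generator of $I(\cE)\otimes\Q$ divides both this power and $f_1-g_1$, and it vanishes at $\rho$. So it has the form $(x-\rho)q(x)$, where $q\in\Z[x]$ is monic and all roots of $q$ have absolute value less than $\rho$. In particular $q(\rho)>0$.

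Take $U=\bigoplus_{k<D}\cE^{\otimes k}$ in Lemma \ref{large}. All the bundles $\cE^{\otimes i}$ belong to $\cC$, by Corollary \ref{mu}(2). The additive map $\Z[x]\to K(\cC)$ that sends $x^i$ to $[\cE^{\otimes i}]$ vanishes on $I(\cE)$. Let $\theta$ be the image of $q$.

Every trace on $\cE_w$ is a root of every element of $I(\cE)$. So the virtual character $\theta_w$ of $\overline G_w$ equals $q(\rho)$ at the identity and vanishes elsewhere. It is thus a positive integral multiple of the regular character. With $M=(\delta+2)\rank U$, it follows that the classes
\begin{equation}\label{gens}
M\theta,\qquad(M+1)\theta,\qquad M\theta\pm[\cE^{\otimes k}]\quad(0\leq k<D)
\end{equation}
are large. By Lemma \ref{large} they are represented by bundles $A_1,\ldots,A_t$.

The abelian group $\Z[x]/I(\cE)$ is generated by $1,x,\ldots,x^{D-1}$. Its tensor product with $\mathbb R$ is $\mathbb R[x]/((x-\rho)q)$. In this algebra
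$$
x^i/\rho^i\,\longrightarrow\,q/q(\rho)\qquad(i\to\infty),
$$
as one sees by reducing modulo $x-\rho$ and modulo $q$. Put $a_i=\lfloor\rho^i/q(\rho)\rfloor$. Since $\rho>1$, the image of $x^i-a_iq$ in this real vector space has norm $o(\rho^i)$. Word length in a finitely generated abelian group is at most a constant times one plus the norm. Hence
$$
[\cE^{\otimes i}]\,=\,a_i\theta+\sum_{k<D}b_{ik}[\cE^{\otimes k}],\qquad b_{ik}\in\Z,\quad b_{ik}=o(\rho^i).
$$
We rewrite this as
$$
[\cE^{\otimes i}]\,=\,\Big(a_i-M\sum_k|b_{ik}|\Big)\theta+\sum_k|b_{ik}|\,\Big(M\theta+\mathrm{sign}(b_{ik})[\cE^{\otimes k}]\Big).
$$
For all sufficiently big $i$ the first coefficient exceeds $M^2$, and so it is a sum of copies of $M$ and $M+1$. Then $[\cE^{\otimes i}]$ is a nonempty sum of classes from \eqref{gens}. By the uniqueness in Lemma \ref{large}, $\cE^{\otimes i}$ is isomorphic to a direct sum of copies of $A_1,\ldots,A_t$.

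Now apply \eqref{transport}. All but finitely many tensor powers of $E$ are direct sums of copies of the bundles $(A_j)_X\otimes E^{\otimes l}$, where $1\leq j\leq t$ and $0\leq l<m$. Adding the remaining powers to this collection, we see that $E$ is strongly finite.
\end{proof}

Lemmas \ref{l12}, \ref{l23} and \ref{l31} give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1). Condition (3) implies (4). When $X$ is connected and normal, (4) implies (2) by Lemma \ref{l32}. This proves Theorem \ref{thm2}.

\section{Finite monodromy and examples}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take the model $W=Z(f,g)$, and embed $Q$ as a closed subvariety of some $\C^k$. The composition $P\to W\to Q$ descends to an $H$-invariant holomorphic map $\varphi:X\to\C^k$. A point outside $Q$ has a neighborhood with empty preimage. So consider the image in $Q$ of a point $w\in W$, and put $\Gamma=G_w$.

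The orbit of $w$ is closed. By Luna's slice theorem \cite{Lu}, there is a $\Gamma$-stable locally closed affine subvariety $\Sigma\ni w$ such that $\Sigma/\Gamma\to Q$ is \'etale and
$$
G\times^\Gamma\Sigma\,\cong\,W\times_Q(\Sigma/\Gamma).
$$
An \'etale map is a local biholomorphism. So the image of $w$ has a neighborhood $\Omega$ over which $W$ has an equivariant holomorphic map to $G/\Gamma$. Over $\varphi^{-1}(\Omega)$ we obtain a $G$-equivariant and $H$-invariant map $P\to G/\Gamma$. This is a reduction of the structure group to $\Gamma$.

The bound on $|\Gamma|$ is Blichfeldt's argument \cite{Bl}. Let $\chi$ be the character of $\Gamma$ on $V$. Its values are roots of $f-g$, and it takes the value $r$ only at the identity. So the virtual character $q(\chi)$ vanishes off the identity. Its inner product with the trivial character is $q(r)/|\Gamma|$, and this must be an integer.
\end{proof}

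The bound is attained by a line bundle of order $n$, with $f=x^n$ and $g=1$.

Suppose that every $H$-invariant holomorphic function is constant on $X_{\rm red}$. If $E$ is finite, then $\varphi(X)$ is a point. So $E$ is associated to a principal $\Gamma$-bundle, which is a finite \'etale covering of $X$ that trivializes $E$. The converse is contained in Theorem \ref{thm2}. This recovers \cite[Theorem 1.1]{BO}.

From now on $H$ is trivial.

\begin{corollary}\label{convex}
Let $X$ be a connected holomorphically convex complex manifold. A holomorphic vector bundle $E$ on $X$ is finite if and only if there is an integer $n$ with the following property: on every compact connected complex subspace of $X$, reduced or not, the structure group of $E$ reduces to a finite group of order at most $n$.
\end{corollary}

\begin{proof}
The map $\varphi$ of Theorem \ref{thm3} sends a compact connected subspace to a point. So the condition is necessary.

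Conversely, choose $f\neq g$ such that $f-g$ vanishes at every sum of $r$ roots of unity of order dividing $n!$. Then $f(E)$ and $g(E)$ are isomorphic on every compact connected subspace. Let $\psi:X\to R$ be the Remmert reduction. It is proper and surjective with connected fibers, $\psi_*\cO_X=\cO_R$, and $R$ is a Stein space of finite dimension.

Fix $y\in R$, let $X_j$ be the $j$-th infinitesimal neighborhood of the fiber $X_0=\psi^{-1}(y)$, and put $\mathcal H=\mathcal Hom(f(E),g(E))$. Grauert's comparison theorem \cite[Chapter III]{BS} identifies the completion of $(\psi_*\mathcal H)_y$ with $\varprojlim H^0(X_j,\mathcal H)$. These spaces are finite dimensional. So for big $j$, the spaces $(\psi_*\mathcal H)_y$ and $H^0(X_j,\mathcal H)$ have the same image in $H^0(X_0,\mathcal H)$. This image contains an isomorphism. By Cartan's Theorem B there is then a global homomorphism $\alpha:f(E)\to g(E)$ that is invertible along $X_0$. Likewise there is a homomorphism $\beta:g(E)\to f(E)$ that is invertible along $X_0$.

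Each $\det(\beta\alpha)$ is a holomorphic function on $R$. We have shown that its value at $y$ is a nonzero continuous polynomial on the Fr\'echet space of pairs $(\alpha,\beta)$. By Baire's theorem, one pair can be chosen so that this function is nonzero at each of countably many given points. We choose pairs $(\alpha_j,\beta_j)$ successively, each time taking one point on every irreducible component of the common zero set of the previous functions. After $\dim R+1$ steps the common zero set is empty. As $R$ is Stein, there are holomorphic functions $u_j$ with
$$
\sum_ju_j\det(\beta_j\alpha_j)\,=\,1 .
$$
Let $W$ be the affine $G$-scheme defined by this same equation in the variables
$$
\alpha_j\in\Hom(f(V),g(V)),\qquad\beta_j\in\Hom(g(V),f(V)),\qquad u_j\in\C .
$$
At every point of $W$ some $\alpha_j$ is invertible, so $W$ is admissible by Lemma \ref{isom}. It is a model of $E$, and $E$ is finite by Corollary \ref{mu}(1).
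\end{proof}

In particular, every holomorphic vector bundle on a Stein manifold is finite. On the other hand, the computation in Lemma \ref{l23} shows that the rational Chern classes of a strongly finite bundle on a manifold vanish. So the two notions of finiteness are different.

\begin{example}
The covering in Theorem \ref{thm2} cannot in general be \'etale. Let $X=\SL_3(\C)/\SL_2(\C)$, which is homotopy equivalent to $S^5$ and so is simply connected. Let $E$ be the rank two bundle associated to the principal bundle $\SL_3(\C)\to X$. Then $E\oplus\cO_X\cong\cO_X^{\oplus3}$, so condition (2) of Theorem \ref{thm2} holds with $f=x+1$ and $g=3$. If $E$ were trivial, then $\SL_3(\C)$ would be homeomorphic to $X\times\SL_2(\C)$. This is impossible, since $\pi_4(\mathrm{SU}(3))=0$ and $\pi_4(\mathrm{SU}(2))=\Z/2\Z$. So no finite \'etale covering trivializes $E$.
\end{example}

\begin{example}
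The same is true of Theorem \ref{thm1}. Consider the automorphism
$$
\gamma(A)\,=\,\begin{pmatrix}2&0\\0&4\end{pmatrix}A\begin{pmatrix}1&0\\0&1/8\end{pmatrix}
$$
of $\SL_2(\C)$. It generates a free and properly discontinuous action of $\Z$, as one sees on the first column of $A$. Let $X$ be the quotient manifold. Let $L$ be the line bundle on $X$ whose local sections are the functions $s$ with $s\circ\gamma=2s$. Multiplication by the matrix $A$ is an isomorphism
$$
\cO_X\oplus L^{\otimes3}\,\longrightarrow\,L\oplus L^{\otimes2},
$$
so $L$ is finite.

The connected finite \'etale coverings of $X$ are the quotients $\SL_2(\C)/\langle\gamma^n\rangle$ with $n\geq1$. The antidiagonal matrices form a copy of $\C^*$, parametrized by the lower left entry $y$. A section of the pullback of $L$ restricts there to a holomorphic function with $s(4^ny)=2^ns(y)$. Its Laurent expansion shows that this function is zero. So the pullback of $L$ is never globally generated, and hence it is never a direct summand of a trivial bundle.
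\end{example}

\end{document}
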